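\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Additive twists of symmetric-square lifts]{Additive twists of symmetric-square lifts without the Ramanujan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The normalized Fourier coefficients of a cusp form on $GL_2$ have long been known to exhibit square-root cancellation against every additive character. On $GL_3$ much less is known. For a Hecke--Maass cusp form $F$ for $SL_3(\mz)$, consider
\begin{equation}
S_F(N)=\sum_{n\le N}A_F(1,n)e(\alpha n).
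\end{equation}
Using the Voronoi formula of Miller and Schmid \cite{MS}, Miller \cite{Miller} obtained $S_F(N)\ll_{F,\eps} N^{3/4+\eps}$ for all real $\alpha$.

Xiaoqing Li and Young \cite{LY} made the dependence on $F$ explicit when $F$ is a symmetric-square lift. If $\lambda_F$ is the Laplace eigenvalue of $F$, their bound is
\begin{equation}
\label{eq:LY}
S_F(N)\ll_\eps N^{3/4+\eps}\lambda_F^{D+\eps},
\end{equation}
with $D=1/3$ unconditionally and $D=1/4$ under the Ramanujan conjecture. Their method was adapted by Godber \cite{Godber} to lifts of holomorphic forms, and by Xiannan Li \cite{XLi} to general tempered forms, for which the unconditional exponent of the conductor is $5/12$.

Two parts of the proof of \eqref{eq:LY} are laborious. The first is the estimation of the Voronoi transform, by stationary phase, Stirling expansions, and a study of a second oscillatory integral in several ranges. The second is a fourth moment bound for $A_F(1,n)$, which is used because the dual sum concentrates in short intervals. That bound rests on the automorphy of the third and fourth symmetric powers, the convexity bound for $GL_4\times GL_4$, the Kim--Sarnak bound, and a computer calculation.

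This note replaces both parts by short arguments using classical tools. The resulting proof gives $D=1/4$ with no hypothesis, so it covers both cases of \eqref{eq:LY} at once.

\begin{mytheo}
\label{thm:main}
Let $F$ be the symmetric-square lift of a Hecke--Maass cusp form for $SL_2(\mz)$, normalized by $A_F(1,1)=1$. For all $N\ge1$, $\alpha\in\mr$ and $\eps>0$,
\begin{equation}
\sum_{n\le N}A_F(1,n)e(\alpha n)\ll N^{3/4+\eps}\lambda_F^{1/4+\eps},
\end{equation}
with an implied constant depending only on $\eps$.
\end{mytheo}

If the $GL_2$ form has Laplace eigenvalue $1/4+(T/2)^2$, then $F$ has Langlands parameters $(iT,0,-iT)$ and $\lambda_F=1+T^2$. We have not found the unconditional exponent $1/4$ in the literature.

The proof uses two special features of a symmetric square. First, one Langlands parameter vanishes, so the Voronoi transform is a Fourier transform followed by a $GL_2$ Bessel transform. Integrating by parts with Bessel's equation then gives a single estimate for all ranges. Second, $\zeta(s)^2L(F,s)$ has coefficients that majorize $|A_F(1,n)|$. The convexity bound for this function is just strong enough to handle the short intervals.

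Most of the paper concerns a smoothed sum.

\begin{mytheo}
\label{thm:smooth}
Let $F$, $N$, $\alpha$ be as in Theorem \ref{thm:main}, and let $w$ be a smooth function with
\begin{equation}
\label{eq:w}
\operatorname{supp}w\subset[N/4,2N],\qquad |w^{(j)}(y)|\le c_jN^{-j}\quad(j\ge0).
\end{equation}
Then
\begin{equation}
\label{eq:smooth}
\sum_{n\ge1}A_F(1,n)e(\alpha n)w(n)\ll N^{3/4+\eps}T^{1/2+\eps},
\end{equation}
with an implied constant depending only on $\eps$ and the $c_j$.
\end{mytheo}

The weight is removed in Section \ref{section:unsmoothing}.

\section{Acknowledgements}
The outer structure of the argument (Dirichlet approximation, Voronoi summation, Weil's bound, unsmoothing) comes from \cite{Miller} and \cite{LY}. Lemma \ref{lemma:Weil} is essentially Lemma 4.1 of \cite{LY}, and is reproved here. The concentration of the dual sum and the choice of $Q$ in \eqref{eq:Q} were also found by Li and Young. The view of the Voronoi transform as an iterated Fourier transform, which underlies Lemma \ref{lemma:convolution}, is due to Miller and Schmid \cite{MS}. Lemma \ref{lemma:Bessel} is a known bound (compare the uniform asymptotics in \cite{Dunster}), of which we include a direct proof. The use of nonnegative coefficients to control short sums goes back to Landau, Rankin and Selberg.

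\section{Prerequisites on symmetric-square lifts}
Throughout, $\eps$ is a small positive number that may change from line to line. Implied constants are independent of $F$ unless we indicate otherwise.

Let $\lambda(n)$ be the Hecke eigenvalues of the $GL_2$ form; they are real. Its Laplace eigenvalue is at least $3\pi^2/2$ (see \S3.7 of \cite{Goldfeld}), so we may take $T\ge3$. By \cite{GJ}, $F$ is a self-dual cusp form for $SL_3(\mz)$. We write $A(n)=A_F(1,n)=A_F(n,1)$. The function $L(F,s)=\sum_nA(n)n^{-s}$ is entire of finite order, the product
\begin{equation}
\label{eq:FE}
\pi^{-3s/2}\,\Gamma\Big(\frac{s+iT}2\Big)\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{s-iT}2\Big)L(F,s)
\end{equation}
is invariant under $s\mapsto1-s$, and
\begin{equation}
\label{eq:RS}
\zeta(s)L(F,s)=\zeta(2s)\sum_{n\ge1}\lambda(n)^2n^{-s}.
\end{equation}
The Hecke relations (Theorem 6.4.11 of \cite{Goldfeld}) and the bound of Jacquet and Shalika \cite{JS} give
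\begin{equation}
\label{eq:Hecke}
A_F(n,d)=\sum_{l\mid(n,d)}\mu(l)A(n/l)A(d/l),\qquad A(m)\ll m^{1/2+\eps}.
\end{equation}

Define $b(n)$ by $\sum_nb(n)n^{-s}=\zeta(s)^2L(F,s)$. The coefficients $r(n)$ of \eqref{eq:RS} are nonnegative, and $A=\mu*r$ while $b=1*r$. Moreover, Iwaniec (Lemma 1 of \cite{Iwaniec}) proved that $\sum_{n\le x}\lambda(n)^2\ll xT^\eps$ for all $x\ge1$. Hence
\begin{equation}
\label{eq:majorant}
|A(n)|\le b(n),\qquad\sum_{n\ge1}\frac{b(n)}{n^{1+\eps}}\ll T^\eps,
\end{equation}
and in particular
\begin{equation}
\label{eq:long}
\sum_{n\le x}|A(n)|\ll x^{1+\eps}T^\eps.
\end{equation}

Next we state the Voronoi formula. For $k=0,1$ put
\begin{equation}
\label{eq:G}
G_k(s)=i^k\pi^{\frac12-s}\frac{\Gamma(\frac{s+k}2)}{\Gamma(\frac{1-s+k}2)}
=2i^k(2\pi)^{-s}\Gamma(s)\cos\frac{\pi(s-k)}2.
\end{equation}
Given $\psi\in C_c^\infty(0,\infty)$, let $\widetilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$. For real $x\ne0$ and any $\sigma>0$, set
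\begin{equation}
\label{eq:Phi}
\Phi(x)=\sum_{k=0,1}\frac{\sgn(x)^k}{4\pi i}\int_{(\sigma)}G_k(s+iT)G_k(s)G_k(s-iT)\,\widetilde\psi(1-s)\,|x|^{-s}ds.
\end{equation}
(The transforms called $\Psi_\pm(x)$ in \cite{LY} are $x\Phi(\pm x)$.)

\begin{mytheo}[\cite{MS}]
\label{thm:Voronoi}
If $q\ge1$ and $a\overline a\equiv1\pmod q$, then
\begin{equation}
\sum_{n\ge1}A(n)e\Big(\frac{an}q\Big)\psi(n)
=\frac1{q^2}\sum_{d\mid q}d\sum_{n\ne0}A_F(|n|,d)\,S(\overline a,n;q/d)\,\Phi\Big(\frac{nd^2}{q^3}\Big),
\end{equation}
where $S(m,n;c)$ denotes the Kloosterman sum.
\end{mytheo}

Our substitute for the Ramanujan conjecture is the following lemma, proved in Section \ref{section:short}.

\begin{mylemma}
\label{lemma:short}
Suppose $U>0$ and $0\le M\le T^{2/3}U$. Then
\begin{equation}
\sum_{\substack{n\ge1\\|n-M|\le U}}|A(n)|\ll\big(U+T\sqrt U\big)^{1+\eps}T^\eps.
\end{equation}
\end{mylemma}

\section{First reductions}
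If $N\le T^2$, then \eqref{eq:smooth} follows from \eqref{eq:long}. We therefore assume $N\ge T^2$ until the end of Section \ref{section:S}. Dirichlet's theorem provides coprime integers $a,q$ with
\begin{equation}
\label{eq:Q}
\alpha=\frac aq-\theta,\qquad1\le q\le Q,\qquad|\theta|\le\frac1{qQ},\qquad Q=N^{1/2}T^{-1/3}\ge1.
\end{equation}
From now on $\psi(y)=e(-\theta y)w(y)$, so that the sum in \eqref{eq:smooth} is
\begin{equation}
\mathcal S=\sum_{n\ge1}A(n)e\Big(\frac{an}q\Big)\psi(n).
\end{equation}

\begin{mylemma}
\label{lemma:Weil}
We have
\begin{equation}
\mathcal S\ll q^\eps\sup_{1\le R\le q^3}R^{-1/2}\sum_{n\ne0}\big|A(|n|)\,\Phi(n/R)\big|.
\end{equation}
\end{mylemma}

\begin{proof}
Apply Theorem \ref{thm:Voronoi} and Weil's bound $S(\overline a,n;q/d)\ll(q/d)^{1/2+\eps}$. Then insert \eqref{eq:Hecke}, write $d=lm$, and replace $n$ by $ln$. This gives
\[
\mathcal S\ll q^\eps\sum_{lm\mid q}\frac{l^{1/2}m}{q^{3/2}}\sum_{n\ne0}\Big|A(|n|)\,\Phi\Big(\frac{nl^3m^2}{q^3}\Big)\Big|.
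\]
There are $O(q^\eps)$ pairs $(l,m)$. For each of them $R=q^3/(l^3m^2)$ lies in $[1,q^3]$, and $l^{1/2}mq^{-3/2}\le R^{-1/2}$.
\end{proof}

\section{A Fourier--Bessel transform}
We shall express $\Phi$ through the $GL_2$ Bessel kernel
\begin{equation}
B(x)=\begin{cases}
\dfrac{\pi i}{\sinh\pi T}\big(J_{2iT}(4\pi\sqrt x)-J_{-2iT}(4\pi\sqrt x)\big),&x>0,\\[2ex]
4\cosh(\pi T)K_{2iT}(4\pi\sqrt{|x|}),&x<0.
\end{cases}
\end{equation}
Three classical identities are needed. The first is Bessel's equation, which for either sign of $x$ reads
\begin{equation}
\label{eq:ODE}
\Big(x\frac d{dx}\Big)^2B(x)=-V(x)B(x),\qquad V(x)=T^2+4\pi^2x.
\end{equation}
The second (10.9.8 and 10.32.7 of \cite{NIST}) is the representation by improper integrals
\begin{equation}
\label{eq:intrep}
B(x)=\sum_\pm\intR e^{if_\pm(v)}dv,\qquad
f_\pm(v)=2Tv\pm4\pi\sqrt{|x|}\cdot\begin{cases}\cosh v,&x>0,\\ \sinh v,&x<0.\end{cases}
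\end{equation}
For the third, write $\mathcal M_kg(s)=\intR g(x)\sgn(x)^k|x|^{s-1}dx$. The Mellin transforms of $J_\nu$ and $K_\nu$ (10.22.43 and 10.43.19 of \cite{NIST}), together with \eqref{eq:G}, give for $0<\operatorname{Re}s<1/4$
\begin{equation}
\label{eq:MellinB}
\begin{split}
\mathcal M_kB(s)&=2(2\pi)^{-2s}\Gamma(s+iT)\Gamma(s-iT)\big(\cos\pi s+(-1)^k\cosh\pi T\big)\\
&=G_k(s+iT)G_k(s-iT).
\end{split}
\end{equation}

\begin{mylemma}
\label{lemma:Bessel}
For all $x\ne0$ we have $B(x)\ll(T^{4/3}+|V(x)|)^{-1/4}$.
\end{mylemma}

\begin{proof}
We use van der Corput's lemma (Chapter VIII, Proposition 2 of \cite{Stein}): if $|f^{(j)}|\ge\kappa$ on an interval, with $f'$ monotonic in case $j=1$, then the integral of $e^{if}$ over that interval is $O_j(\kappa^{-1/j})$. Let $f=f_\pm$ and $V=V(x)$.

If $|V|\le T^{4/3}$, then $4\pi^2x\le-T^2/2$ because $T\ge3$. So $|f'''|\ge T$ everywhere, and $B(x)\ll T^{-1/3}$.

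Suppose $|V|>T^{4/3}$. The identity $\cosh^2v-\sinh^2v=1$ gives
\[
(f'')^2+f'\,(4T-f')=4V.
\]
Wherever $|f''|\le|V|^{1/2}$, we therefore have $|f'|(4T+|f'|)\ge3|V|$. Since $T\le|V|^{3/4}$, this forces $|f'|\ge\frac12|V|^{1/4}$. On each of the half-lines $v>0$ and $v<0$, the function $f''$ is monotonic and of constant sign. Thus $\mr$ splits into at most four intervals, on each of which $f'$ is monotonic and either $|f''|\ge|V|^{1/2}$ or $|f'|\ge\frac12|V|^{1/4}$. Each contributes $O(|V|^{-1/4})$ to \eqref{eq:intrep}.
\end{proof}

\begin{mylemma}
\label{lemma:convolution}
Let $h(u)=\int_0^\infty\psi(y)e(uy)\,dy$. Then for $x\ne0$,
\begin{equation}
\label{eq:convolution}
\Phi(x)=\intR h(u)B(x/u)\frac{du}{|u|}.
\end{equation}
\end{mylemma}

\begin{proof}
Take $\operatorname{Re}s=1/8$. The standard formula for the Mellin transform of a Fourier transform (Tate's local functional equation over $\mr$) is $\mathcal M_kh(s)=G_k(s)\widetilde\psi(1-s)$. The integrals $\mathcal M_kh(s)$ and $\mathcal M_kB(s)$ converge absolutely, since $h$ is a Schwartz function and $B(x)\ll(1+|x|)^{-1/4}$ for fixed $T$. For the same reason the right side of \eqref{eq:convolution} is continuous in $x\neq 0$. By Fubini's theorem and \eqref{eq:MellinB}, its image under $\mathcal M_k$ is
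\[
G_k(s+iT)G_k(s)G_k(s-iT)\widetilde\psi(1-s),
\]
which decays rapidly on vertical lines. Mellin inversion, applied to the even and odd parts, yields \eqref{eq:Phi}.
\end{proof}

\section{A bound on $\Phi(x)$}
\begin{mylemma}
\label{lemma:Phi}
Let
\begin{equation}
Y=T^{2/3}+N|\theta|,\qquad\Delta=\Delta(x)=T^{4/3}+\frac NY\,\big|4\pi^2x+T^2\theta\big|.
\end{equation}
Then for $|x|\ge N^{-2}$,
\begin{equation}
\Phi(x)\ll\frac{N\log N}Y\,\Delta^{-1/4}\Big(1+\frac\Delta{Y^2}\Big)^{-1}.
\end{equation}
\end{mylemma}

\begin{proof}
Fix $x$, let $\partial=u\frac d{du}$, and consider the following functions of $u\ne0$:
\[
\beta=B(x/u),\qquad V=V(x/u),\qquad W=V+iY^2,\qquad\rho=1+N|u-\theta|.
\]
We shall use the inequalities
\begin{equation}
\label{eq:easy}
T^2\le Y^3,\qquad Y\le2N,\qquad N|u|\le Y\rho.
\end{equation}
By \eqref{eq:w}, $h^{(j)}(u)\ll_{j,C}N^{j+1}\rho^{-C}$ for every $C>0$. Also, for $j\ge1$ we have $|\partial^jW|=|V-T^2|\le2Y|W|$. Consequently, for all $j\ge0$,
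\begin{equation}
\label{eq:derivs}
\partial^jh\ll_jY^jN\rho^{-5},\qquad\partial^j(1/W)\ll_jY^j/|W|.
\end{equation}

Bessel's equation \eqref{eq:ODE} says that $\beta=W^{-1}(iY^2-\partial^2)\beta$. The transpose of this operator with respect to $du/|u|$ is $Pg=(iY^2-\partial^2)(g/W)$. Integrating by parts in \eqref{eq:convolution} on each half-line gives
\[
\Phi(x)=\intR(Ph)\,\beta\,\frac{du}{|u|}=\intR(P^2h)\,\beta\,\frac{du}{|u|}.
\]
To see that there are no boundary terms, fix all parameters other than $u$. Then $\beta$ and $\partial\beta$ are $O(1+|u|^{-1/2})$, while for $g=h$ and $g=Ph$ the functions $g/W$ and $\partial(g/W)$ are $O(|u|)$ at $0$ and decay rapidly at infinity.

By \eqref{eq:derivs} and the product rule, $P^2h\ll N\rho^{-5}(Y^2/|W|)^2$. Lemma \ref{lemma:Bessel} now gives
\begin{equation}
\label{eq:afterparts}
\Phi(x)\ll N\intR\rho^{-5}\,(T^{4/3}+|V|)^{-1/4}\Big(1+\frac{|V|}{Y^2}\Big)^{-2}\frac{du}{|u|}.
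\end{equation}
From $4\pi^2x+T^2\theta=uV-T^2(u-\theta)$ and \eqref{eq:easy} we obtain
\[
\Delta\le2\rho\,(T^{4/3}+|V|),\qquad\text{and hence}\qquad1+\frac\Delta{Y^2}\le3\rho\Big(1+\frac{|V|}{Y^2}\Big).
\]
Inserting these in \eqref{eq:afterparts}, we get
\[
\Phi(x)\ll N\Delta^{-1/4}\Big(1+\frac\Delta{Y^2}\Big)^{-1}I,\qquad
I=\intR\rho^{-3}\,\frac{Y^2}{Y^2+|V|}\,\frac{du}{|u|}.
\]

It remains to show that $I\ll Y^{-1}\log N$. The range $N|u|\ge Y/2$ contributes at most $(2N/Y)\int\rho^{-3}du\ll1/Y$. In the complementary range we have $|u|\le1$ and $Y\le T^{2/3}+Y/2+\rho$. Thus $Y\le4T^{2/3}\rho$, that is, $\rho^{-3}Y^2\ll T^2/Y$. After the substitution $v=4\pi^2x/(T^2u)$, this range contributes
\[
\ll\frac{T^2}Y\int_{|v|\ge N^{-3}}\frac1{1+T^2|1+v|}\,\frac{dv}{|v|}\ll\frac{\log N}Y.\qedhere
\]
\end{proof}

\section{Bounding $\mathcal S$}
\label{section:S}
\subsection{A bound in terms of $q$ and $\theta$}
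Let $1\le R\le q^3$. As $q^3\le N^2$, Lemma \ref{lemma:Phi} applies to $x=n/R$ for every $n\ne0$. We group the $n$ according to
\[
Z/2\le\Delta(n/R)<Z,\qquad Z=2^jT^{4/3},\quad j\ge1.
\]
In such a group $|n|$ lies within $U$ of $M$, where
\[
U=\frac{RYZ}N,\qquad M=\frac{RT^2|\theta|}{4\pi^2}\le\frac{RT^2Y}N\le T^{2/3}U.
\]
So Lemma \ref{lemma:short} applies to every group, and
\begin{align*}
\sum_{n\ne0}\big|A(|n|)\,\Phi(n/R)\big|
&\ll\frac NY\sum_Z\frac{(NZ)^\eps\,Z^{-1/4}}{1+Z/Y^2}\bigg(\frac{RYZ}N+T\sqrt{\frac{RYZ}N}\bigg)\\
&\ll N^\eps\big(RY^{3/2}+T\sqrt{RN}\big).
\end{align*}
In the last step we used that both dyadic sums are dominated by the terms with $Z\asymp Y^2$. By Lemma \ref{lemma:Weil},
\begin{equation}
\label{eq:general}
\mathcal S\ll N^\eps\big((qY)^{3/2}+TN^{1/2}\big).
\end{equation}

\subsection{Uniformity in $\alpha$}
By \eqref{eq:Q},
\[
qY\le QT^{2/3}+N/Q=2N^{1/2}T^{1/3}.
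\]
Also $TN^{1/2}\le N^{3/4}T^{1/2}$, since $N\ge T^2$. Hence \eqref{eq:general} gives $\mathcal S\ll N^{3/4+\eps}T^{1/2}$, which proves Theorem \ref{thm:smooth}.

\section{Bounds on coefficients in short intervals}
\label{section:short}
We now prove Lemma \ref{lemma:short}. By \eqref{eq:majorant}, $L(F,s)\ll T^\eps$ on $\operatorname{Re}s=1+\eps$. The functional equation \eqref{eq:FE} and the Phragm\'en--Lindel\"of principle then give the convexity bound
\begin{equation}
\label{eq:convexity}
L(F,\sigma+it)\ll T^\eps\big((1+|t|)(T+|t|)^2\big)^{(1+\eps-\sigma)/2},\qquad-\eps\le\sigma\le1+\eps.
\end{equation}

Put $K=U+T\sqrt U$. We may suppose the sum is nonempty. Then $1\le M+U\le2T^{2/3}U$, so $K\ge1$. If $M\le2K$, the lemma follows from \eqref{eq:long}. Otherwise let $H=M/K$, so that
\begin{equation}
\label{eq:H}
2<H\le T^{2/3}U/K\le T^{2/3}.
\end{equation}
When $|n-M|\le U$ we have $|n/M-1|\le1/H$, and so $|\log(n/M)|\le2/H$. By \eqref{eq:majorant}, our sum is at most $e^4$ times
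\[
\sum_{n\ge1}b(n)e^{-H^2\log^2(n/M)}=\frac{\sqrt\pi}H\,\frac1{2\pi i}\int_{(2)}\zeta(s)^2L(F,s)M^se^{s^2/(4H^2)}ds.
\]
Move the contour to $\operatorname{Re}s=-\eps$. We estimate the residue at $s=1$ by integrating over the circle $|s-1|=\eps$. By \eqref{eq:convexity}, it contributes
\[
\ll(MT)^\eps M/H\ll K^{1+\eps}T^\eps.
\]
On the new line $\zeta(s)^2\ll(1+|t|)^{1+2\eps}$ and $|M^s|\le1$. Using \eqref{eq:convexity} and $H\le T$, the remaining integral contributes
\[
\ll\frac{T^\eps}H\intR(1+|t|)^{3/2+\eps}(T+|t|)^{1+\eps}e^{-t^2/(4H^2)}dt\ll H^{3/2}T^{1+\eps}.
\]
Finally, \eqref{eq:H} and the inequalities $U\le K$ and $T^2U\le K^2$ show that
\[
H^{3/2}T\le T^2(U/K)^{3/2}\le T^2U/K\le K.
\]
This proves Lemma \ref{lemma:short}.

\section{Unsmoothing}
\label{section:unsmoothing}
Let $N\ge1$. Choose $w$ equal to $1$ on $[N/2,N]$ and satisfying \eqref{eq:w} with absolute constants $c_j$. By orthogonality,
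\begin{multline*}
\sum_{N/2<n\le N}A(n)e(\alpha n)\\
=\int_0^1\Big(\sum_{n\ge1}A(n)e((\alpha+t)n)w(n)\Big)\Big(\sum_{N/2<m\le N}e(-mt)\Big)dt.
\end{multline*}
Theorem \ref{thm:smooth} bounds the first factor uniformly in $t$. The second factor is a geometric sum, with $L^1$ norm $O(\log2N)$. So the left side is $O(N^{3/4+\eps}T^{1/2+\eps})$. Summing this estimate over the lengths $N/2^j\ge1$, $j\geq 0$, and recalling that $\lambda_F=1+T^2$, we obtain Theorem \ref{thm:main}.

\end{document}
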